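\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\io}{\int_\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{\bf Chemotaxis--Stokes system with $p$-Laplacian slow diffusion: a first-order proof of global boundedness for all $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin recently showed that the three-dimensional chemotaxis--Stokes system with signal consumption and $p$-Laplacian diffusion has global bounded strong solutions for every $p>2$. That proof combines a weighted second-order energy method for $p\le3$ with an earlier iteration scheme for larger $p$.

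We give a short proof that treats all $p>2$ at once. It rests on one differential inequality for a functional modelled on
$\io\big(n^2+n^{p/(p-1)}c^2+\delta|\nabla c|^{3p-2}\big)$,
where $n$ is the cell density and $c$ the signal. The dissipation of the middle term cancels the chemotactic contribution, and the errors it creates are of lower order because $p/(p-1)<2$. No entropy estimate is needed, and boundedness is obtained without second derivatives of the density.
\end{abstract}

\section{Introduction}

Tuval et al.\ \cite{Tuval} described swimming aerobic bacteria by a system in which the cells move towards oxygen, consume it, and drive the surrounding fluid by their weight. For slow flows, and for a diffusive flux that grows superlinearly with the density gradient, one arrives at
\begin{equation}\label{main}
\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta_pn-\chi\nabla\cdot(n\nabla c),\\
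&c_t+u\cdot\nabla c=\Delta c-nc,\\
&u_t+\nabla\pi=\Delta u+n\nabla\phi,\qquad \dv u=0
\end{aligned}\right.
\qquad\text{in }Q:=\Omega\times(0,\infty).
\end{equation}
Here $\Delta_pn=\nabla\cdot(|\nabla n|^{p-2}\nabla n)$ with $p>2$, $\chi>0$ is a constant, and $\Omega\subset\mathbb R^3$ is a smooth bounded domain with outer normal $\nu$. The boundary and initial conditions are
\begin{equation}\label{bc}
|\nabla n|^{p-2}\nabla n\cdot\nu=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,\qquad
(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
Since $\partial_\nu c=0$, the first condition says that the total cell flux through $\partial\Omega$ vanishes.

For linear diffusion, Tao \cite{Tao} proved boundedness in the fluid-free problem when $\chi\|c_0\|_{L^\infty}$ is small. Large data have been handled only very recently, by Shi, Wang and Yang. They use rescaling and $\varepsilon$-regularity to obtain global classical solutions, with Stokes coupling in $\mathbb R^3$ \cite{SWY1} and without fluid in bounded domains \cite{SWY2}. For porous-medium diffusion with any exponent greater than one, global boundedness was proved independently by Winkler \cite{Winkler} and Jin \cite{JinPM}.

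For \eqref{main}, Tao and Li \cite{TaoLi} obtained bounded weak solutions when $p>23/11$, and Jin \cite{Jin21} lowered the threshold to $p^*\approx2.01247$ by iterating $L^q$ estimates. The remaining range was settled by Jin in \cite{Jin26}. For $p\le3$, that paper follows the evolution of $\io|\nabla n|^p/n$, $\io|\nabla c|^4$ and $\io|\Delta c|^2$. This requires a weighted Rellich identity and a splitting of $\Omega$ according to the size of $|\nabla n|$. It also requires an entropy inequality, an $L^{1+7(p-2)}$ bound and a Moser iteration from \cite{Jin21}. For $p>3$, boundedness is taken from \cite{Jin21}.

Our aim is to prove the theorem of \cite{Jin26} by one elementary argument, using no result from either paper.

\medskip
\noindent{$\bullet$ \bf Methodology: a first-order coupled functional.}

\medskip
\textbf{(i) Cancelling the chemotactic term (Lemma \ref{lem:n}).}
Put $a=p/(p-1)$, so that $1<a<2$. The $L^2$ estimate for $n$ dissipates $\io|\nabla n|^p$ at the cost of $\io n^a|\nabla c|^a$. The functional $\io n^ac^2$ dissipates two quantities: $\io n^a|\nabla c|^2$, which pays this cost, and $\io n^{a+1}c^2$, which comes from consumption. Its worst error term is controlled by Young's inequality:
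\[
n^{a-1}c\,|\nabla c|\,|\nabla n|^{p-1}\le\eta|\nabla n|^p+\eta\,n^{a+1}c^2+C_\eta|\nabla c|^{p(a+1)} .
\]

\textbf{(ii) Closing the estimate (Lemmas \ref{lem:c} and \ref{lem:u}).}
The functional $\io|\nabla c|^{3p-2}$ dissipates $\io|\nabla c|^{3p}$ at the cost of $\io|\nabla n|^p$ and a harmless fluid term. The loop closes for data of any size because
\[
p(a+1)<3p,
\]
which is equivalent to $p>2$. We obtain a bound for $\nabla c$ in $L^4(\Omega)$, and Stampacchia's level-set argument then bounds $n$. All of this is done for a truncated system. The truncation turns out to be inactive, so no limit has to be taken.

\medskip
The closest precedent is Winkler's porous-medium argument \cite{Winkler}. It removes the chemotactic term by the same kind of loop, with the mixed functional $\io n|\nabla c|^2/c$. Functionals $\io n^q\varphi(c)$ were used by Tao \cite{Tao} for small signals, and the estimate for $\nabla c$ is standard in consumption models (see e.g.\ \cite{LW}). Our contribution is the choice of the coupling $n^ac^2$ and its matching with the exponent $3p-2$. This coupling contains no derivative, so the degenerate flux is never multiplied by $D^2c$.

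\begin{assumption}\label{ass}
$0\le n_0\in L^\infty(\Omega)\cap W^{1,p}(\Omega)$ and $\phi\in W^{1,\infty}(\Omega)$. The data $c_0\ge0$ and $u_0$ belong to $W^{2,r}(\Omega)$ for all $r>1$, with $\dv u_0=0$ in $\Omega$ and $u_0=0$, $\partial_\nu c_0=0$ on $\partial\Omega$.
\end{assumption}

A strong solution satisfies \eqref{main} almost everywhere and \eqref{bc} in the sense of traces. We write $A$ for the Stokes operator and $Q_1(t)=\Omega\times(t,t+1)$.

\begin{theorem}[Main theorem]\label{thm}
Let $p>2$ and let Assumption \ref{ass} hold. Then \eqref{main}--\eqref{bc} has a global strong solution with $n,c\ge0$ such that, for all $\beta\in(\frac34,1)$ and $r>1$,
\begin{align}
&\sup_{t\ge0}\Big(\|n(t)\|_{L^\infty}+\|\nabla n(t)\|_{L^p}+\|(c,u)(t)\|_{W^{1,\infty}}+\|A^\beta u(t)\|_{L^2}\Big)\le M_1(\beta),\label{T1}\\
&\sup_{t\ge0}\Big(\big\|(n_t,\Delta_pn,|\nabla n|^{p-2}D^2n)\big\|_{L^2(Q_1(t))}+\|\nabla n\|_{L^{2p}(Q_1(t))}\notag\\
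&\hspace{4cm}+\|(c,u)\|_{W^{2,1}_r(Q_1(t))}+\|\nabla\pi\|_{L^r(Q_1(t))}\Big)\le M_2(r).\label{T2}
\end{align}
Apart from $\beta$ and $r$, the constants depend only on $\Omega,p,\chi,\phi$ and the initial data.
\end{theorem}

\begin{remark}[the data]
In \cite{Jin26} it is assumed that $n_0\in L^\infty$ and $\nabla n_0^{1-1/p}\in L^p$, which implies $n_0\in W^{1,p}$. The condition $\partial_\nu c_0=0$ is not listed there, but the conclusion forces it: \eqref{T2} with $r>5$ makes $\nabla c$ continuous on $\overline\Omega\times[0,1]$. Thus Theorem \ref{thm} covers all data for which the conclusion of \cite[Theorem 1.1]{Jin26} can hold. See also Remark \ref{rem:inc}.
\end{remark}

\begin{remark}[the weighted Hessian]\label{rem:hess}
We shall bound $F=|\nabla n|^{p-2}\nabla n$ in $L^2(t,t+1;H^1(\Omega))$. Where $F\ne0$, the gradient $\nabla n$ is a smooth function of $F$, and $D^2n$ is understood through the chain rule:
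\[
|\nabla n|^{p-2}D^2n=\Big(I-\frac{p-2}{p-1}\,\frac{F\otimes F}{|F|^2}\Big)DF .
\]
Where $F=0$ this product is zero. In particular $|\nabla n|^{p-2}|D^2n|\le|DF|$.
\end{remark}

\section{The truncated problems and preliminaries}

For $R\ge1$ let $T_R(s)=\min\{\max\{s,0\},R\}$. We work with the system
\begin{equation}\label{trunc}
\left\{
\begin{aligned}
&n_t+u\cdot\nabla n=\Delta_pn-\chi\nabla\cdot(m\nabla c),\\
&c_t+u\cdot\nabla c=\Delta c-mc,\\
&u_t+\nabla\pi=\Delta u+m\nabla\phi,\qquad\dv u=0,
\end{aligned}\right.
\qquad\text{where }m=T_R(n),
\end{equation}
under the conditions \eqref{bc}.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $a=\frac p{p-1}$ and $k=3p-2$. Thus $1<a<2$, $(a-1)p=a$ and $k>4$.
\item $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, $Q_T=\Omega\times(0,T)$, and $P$ is the Helmholtz projection.
\item $\Delta_p$ includes the Neumann condition: $\Delta_pv=g$ means $\io|\nabla v|^{p-2}\nabla v\cdot\nabla\psi=-\io g\psi$ for all $\psi\in W^{1,p}(\Omega)$.
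\item Constants $C,C_i$ may depend on $\Omega,p,\chi,\phi$, the initial data and fixed exponents, but not on time or on $R$. Further dependence is shown by a subscript, as in $C_\eta$ or $C_R$.
\end{itemize}

We first collect the standard results that will be used.

\begin{lemma}[known results]\label{lem:known}\leavevmode
\begin{enumerate}
\item[(a)] {\rm(Stokes semigroup \cite{Giga}.)} There is $\lambda>0$ such that, for $1<q\le r<\infty$ and $0<\beta<1$,
\[
\|e^{-tA}Pg\|_r\le Ct^{-\frac32(\frac1q-\frac1r)}e^{-\lambda t}\|g\|_q,\qquad
\|A^\beta e^{-tA}Pg\|_2\le Ct^{-\beta}e^{-\lambda t}\|g\|_2 .
\]
\item[(b)] {\rm(Maximal regularity \cite{GS,DHP}.)} Let $5<r<\infty$. Consider the no-slip Stokes problem with force $g$, or the Neumann problem for $z_t-\Delta z+b\cdot\nabla z+b_0z=g$ with bounded $b,b_0$. Let $g\in L^r(Q_T)$, and let the initial value lie in $W^{2,r}(\Omega)$ and satisfy the boundary condition (and be solenoidal in the Stokes case). Then there is a unique solution in $W^{2,1}_r(Q_T)$. Its norm, and $\|\nabla\pi\|_{L^r(Q_T)}$, are bounded in terms of $\Omega,T,r$ and the norms of the data and coefficients. Moreover, $W^{2,1}_r(Q_T)$ embeds compactly in $C([0,T];C^1(\overline\Omega))$.
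\item[(c)] {\rm(Monotone operators \cite[Ch.~2]{Lions}.)} Let $u,G\in L^\infty(Q_T;\mathbb R^3)$, with $u$ solenoidal and $u\cdot\nu=0$. The no-flux problem for $n_t+u\cdot\nabla n=\Delta_pn-\dv G$, $n(0)=n_0$, has a unique weak solution $n\in L^p(0,T;W^{1,p})$ with $n_t\in L^a(0,T;(W^{1,p})^*)$.
\item[(d)] {\rm(Gradient flows \cite[Lemme 3.3, Th\'eor\`eme 3.6]{Brezis}.)} Let $n$ be in this class, with $n_t-\Delta_pn\in L^2(Q_T)$ and $n(0)\in W^{1,p}$. Then $n_t,\Delta_pn\in L^2(Q_T)$, the function $\|\nabla n\|_p^p$ is absolutely continuous on $[0,T]$, and $\frac1p\frac d{dt}\|\nabla n\|_p^p=-\io n_t\,\Delta_pn$.
\item[(e)] {\rm(\cite[Theorem 3.1.1.1]{Grisvard}, polarized.)} If $X,Y\in H^1(\Omega;\mathbb R^3)$ and $X\cdot\nu=Y\cdot\nu=0$ on $\partial\Omega$, then
\[
\io\dv X\,\dv Y\ge\io\tr(DX\,DY)-C\int_{\partial\Omega}|X||Y| .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[signal and fluid]\label{lem:lin}
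For any measurable $m:Q\to[0,R]$, the equations for $c$ and $u$ in \eqref{trunc}, \eqref{bc} have a unique strong solution. It satisfies $0\le c\le\|c_0\|_\infty$, and all norms of $c,u,\nabla\pi$ in \eqref{T1}--\eqref{T2} are at most $C_R$.
\end{lemma}

\begin{proof}
It suffices to take $r>5$. Lemma \ref{lem:known}(b) gives $u$, and
\begin{equation}\label{duh}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}P\big(m(s)\nabla\phi\big)\,ds .
\end{equation}
By (a), $\|u(t)\|_r+\|A^\beta u(t)\|_2\le C_R$. The bounds on $Q_1(t)$ follow from (b), directly if $t\le1$. If $t>1$, apply (b) on $\Omega\times(t-1,t+1)$ to $\zeta u$, where $\zeta(s)=\min\{s-t+1,1\}$; the force is $\zeta m\nabla\phi+\zeta'u$. The embedding in (b) then bounds $u(t)$ in $W^{1,\infty}$.

The equation for $c$ now has bounded coefficients. Hence (b) gives $c$, the maximum principle gives $0\le c\le\|c_0\|_\infty$, and the same cutoff gives the remaining bounds.
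\end{proof}

\begin{lemma}[global existence]\label{lem:ex}
For each $R\ge1$, problem \eqref{trunc}, \eqref{bc} has a global solution in which $c,u,\pi$ are as in Lemma \ref{lem:lin} and $n$ has the regularity in Lemma \ref{lem:known}(d) for all $T$. Moreover, $n\ge0$ and $\io n(t)=\io n_0$.
\end{lemma}

\begin{proof}
Let $K$ be the closed convex set $\{0\le m\le R\}$ in $L^2(Q;e^{-t}dx\,dt)$. Convergence in $K$ is equivalent to convergence in every $L^2(Q_T)$. Given $m\in K$, take $c,u$ from Lemma \ref{lem:lin}, take $n$ from Lemma \ref{lem:known}(c) with $G=\chi m\nabla c$, and set $\Phi(m)=T_R(n)\in K$.

Testing with $n$ gives $\frac d{dt}\|n\|_2^2+\|\nabla n\|_p^p\le C_R$. So $n$ is bounded in $L^p(0,T;W^{1,p})$ and $n_t$ in $L^a(0,T;(W^{1,p})^*)$, uniformly in $m$. By the Aubin--Lions lemma, $\Phi(K)$ is relatively compact.

Let $m_j\to m$ in $K$. By the compact embedding and the uniqueness in Lemma \ref{lem:known}(b), $(c_j,u_j)\to(c,u)$ in $C([0,T];C^1(\overline\Omega))$. Testing the difference of the equations with $n_j-n$ and using monotonicity, we get for $t\le T$
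\[
\tfrac12\|(n_j-n)(t)\|_2^2\le\iint_{Q_T}\Big(|u_j-u||\nabla n||n_j-n|+\chi|m_j\nabla c_j-m\nabla c||\nabla(n_j-n)|\Big)\to0 .
\]
Thus $\Phi$ is continuous, and Schauder's theorem provides a fixed point $m=T_R(n)$. For it, $|\nabla m|\le|\nabla n|$. Since $\partial_\nu c=0$,
\begin{equation}\label{f}
n_t-\Delta_pn=f:=-u\cdot\nabla n-\chi\nabla m\cdot\nabla c-\chi m\Delta c\in L^2(Q_T),
\end{equation}
so Lemma \ref{lem:known}(d) applies. Testing with $\min\{n,0\}$ gives $n\ge0$, because $m=0$ where $n<0$. Testing with $1$ gives conservation of mass.
\end{proof}

The next lemma is needed only at the very end, once $n$ is known to be bounded. Its first part is a special case of a theorem of Cianchi and Maz'ya \cite{CM}, and the same computation is used in \cite{Jin26} for $p>p^*$. We include the short proof.

\begin{lemma}[regularity of the flux]\label{lem:flux}
Let $v\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ satisfy $\Delta_pv=g\in L^2(\Omega)$, and let $F=|\nabla v|^{p-2}\nabla v$. Then $F\in H^1(\Omega)$, $F\cdot\nu=0$ on $\partial\Omega$, and
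\[
\|F\|_{H^1}\le C(\|g\|_2+\|F\|_1),\qquad\|\nabla v\|_{2p}^p\le C\|v\|_\infty\|F\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Choose $g_j\in C^\infty(\overline\Omega)$ with $g_j\to v-g$ in $L^2$, and let $v_j$ solve
\[
v_j-\dv F_j=g_j,\quad F_j\cdot\nu=0,\qquad F_j=b_j\nabla v_j,\quad b_j=\big(|\nabla v_j|^2+\tfrac1j\big)^{\frac{p-2}2}.
\]
Bounded solutions of this conormal problem lie in $C^{1,\alpha}(\overline\Omega)$ \cite{Lieberman}. Since $|v_j|\le\|g_j\|_\infty$, linear theory then shows that $v_j$ is smooth. Testing the difference of the equations with $v_j-v$ and using strong monotonicity gives $v_j\to v$ in $W^{1,p}$. Hence $F_j\to F$ in $L^a$ and $\dv F_j\to g$ in $L^2$.

We have $DF_j=B\,D^2v_j$, where $B$ is symmetric with eigenvalues in $[b_j,(p-1)b_j]$. Therefore
\[
\tr\big((DF_j)^2\big)=|B^{1/2}D^2v_jB^{1/2}|^2\ge b_j^2|D^2v_j|^2\ge(p-1)^{-2}|DF_j|^2 .
\]
Combine Lemma \ref{lem:known}(e) with $\|F_j\|_{L^2(\partial\Omega)}+\|F_j\|_2\le\eta\|DF_j\|_2+C_\eta\|F_j\|_1$ for small $\eta$. This gives $\|F_j\|_{H^1}\le C(\|\dv F_j\|_2+\|F_j\|_1)$, and we let $j\to\infty$.

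Since $F\in L^6$ and $a<2$, we have $|F|^aF\in W^{1,6/5}$ and $v\in W^{1,6}$. So we may integrate by parts:
\[
\io|\nabla v|^{2p}=\io|F|^aF\cdot\nabla v=-\io v\,\dv(|F|^aF)\le C\|v\|_\infty\|\nabla v\|_{2p}^p\|DF\|_2 .\qedhere
\]
\end{proof}

\section{A priori estimates and the proof of Theorem \ref{thm}}

In this section $(n,c,u,\pi)$ is the solution from Lemma \ref{lem:ex}. Everything follows from the next estimate.

\begin{proposition}[key estimate]\label{prop}
There is a constant $C$, independent of $R$, such that
\[
\sup_{t\ge0}\io\big(n^2+|\nabla c|^{3p-2}\big)\le C .
\]
\end{proposition}

We shall use freely that $0\le c\le\|c_0\|_\infty$, $0\le m\le n$ and $\nabla m=\mathbf 1_{\{n<R\}}\nabla n$. Conservation of mass, Poincar\'e's inequality and $p>2$ give, for every $\eta>0$,
\begin{equation}\label{poin}
\|n\|_{W^{1,p}}\le C(1+\|\nabla n\|_p),\qquad\io(1+n)^2\le\eta\io|\nabla n|^p+C_\eta .
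\end{equation}
The role of $n^a$ is played by a version adapted to the truncation. Set
\[
\rho=1+m,\qquad\Psi(s)=1+a\int_0^s\big(1+T_R(\sigma)\big)^{a-1}d\sigma ,
\]
so that $\Psi(s)=(1+s)^a$ for $0\le s\le R$. Then $\Psi'$ is bounded and Lipschitz, and
\begin{equation}\label{psi}
\Psi'(n)=a\rho^{a-1},\qquad\rho^a\le\Psi(n)\le(1+n)^a .
\end{equation}

\begin{lemma}[the density]\label{lem:n}
For almost every $t>0$,
\[
\frac d{dt}\io\big(n^2+\Psi(n)c^2\big)+\frac12\io|\nabla n|^p\le C\io|\nabla c|^{p(a+1)}+C .
\]
\end{lemma}

\begin{proof}
Test the first equation of \eqref{trunc} with $2n$. By Young's inequality and $a<2$,
\[
2\chi m|\nabla n||\nabla c|\le|\nabla n|^p+C\rho^a|\nabla c|^a\le|\nabla n|^p+\rho^a|\nabla c|^2+C\rho^a .
\]
Estimating $\io\rho^a$ by \eqref{poin}, we obtain
\begin{equation}\label{n2}
\frac d{dt}\io n^2+\frac34\io|\nabla n|^p\le\io\rho^a|\nabla c|^2+C .
\end{equation}

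Next, test the first equation with $\Psi'(n)c^2$ and the second with $2\Psi(n)c$. The transport terms add up to $\io u\cdot\nabla(\Psi(n)c^2)=0$. With $F=|\nabla n|^{p-2}\nabla n$, we find
\begin{align*}
\frac d{dt}\io\Psi(n)c^2={}&-a\io(F-\chi m\nabla c)\cdot\Big((a-1)\rho^{a-2}c^2\nabla m+2\rho^{a-1}c\nabla c\Big)\\
&-2\io\Psi(n)|\nabla c|^2-2a\io\rho^{a-1}c\,\nabla n\cdot\nabla c-2\io m\Psi(n)c^2 .
\end{align*}
Here $F\cdot\nabla m\ge0$, $m\le\rho$ and $|\nabla m|\le|\nabla n|\le1+|\nabla n|^{p-1}$. By \eqref{psi} we also have $m\Psi(n)\ge\rho^{a+1}-\rho^a$. Hence
\begin{align}
&\frac d{dt}\io\Psi(n)c^2+2\io\rho^a|\nabla c|^2+2\io\rho^{a+1}c^2\notag\\
&\qquad\le C\io\rho^{a-1}c|\nabla c|\big(1+|\nabla n|^{p-1}\big)+C\io\rho^ac|\nabla c|^2+2\io\rho^ac^2 .\label{mix}
\end{align}
Since $(a-1)p=a$, Young's inequality gives
\begin{align*}
C\rho^{a-1}c|\nabla c|\big(1+|\nabla n|^{p-1}\big)&\le\tfrac14\big(1+|\nabla n|^p\big)+C\rho^ac^p|\nabla c|^p,\\
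C\rho^ac|\nabla c|^2&\le\rho^a|\nabla c|^2+C\rho^ac^2|\nabla c|^2 .
\end{align*}
We have $c^p\le Cc^2$ and $|\nabla c|^2\le1+|\nabla c|^p$. So the last terms in these two lines, together with $2\rho^ac^2$, are bounded by
\[
C\rho^ac^2\big(1+|\nabla c|^p\big)\le2\rho^{a+1}c^2+C\big(1+|\nabla c|^{p(a+1)}\big).
\]
Thus \eqref{mix} becomes
\[
\frac d{dt}\io\Psi(n)c^2+\io\rho^a|\nabla c|^2\le\frac14\io|\nabla n|^p+C\io|\nabla c|^{p(a+1)}+C .
\]
Adding \eqref{n2} proves the lemma.
\end{proof}

\begin{lemma}[the signal]\label{lem:c}
There are $\kappa,C_1>0$, independent of $R$, such that for almost every $t>0$,
\[
\frac d{dt}\io|\nabla c|^k+\kappa\io|\nabla c|^{3p}\le C_1\io\big(|\nabla n|^p+|u|^{3p}+1\big).
\]
\end{lemma}

\begin{proof}
Let $Y=|\nabla c|^{k-2}\nabla c$ and $\mathcal D=\io|\nabla c|^{k-2}|D^2c|^2$. Recall that $k+2=3p$. Integration by parts gives
\[
\io|\nabla c|^{k+2}=-\io c\,\dv\big(|\nabla c|^k\nabla c\big)\le C\Big(\io|\nabla c|^{k+2}\Big)^{1/2}\mathcal D^{1/2},
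\]
and therefore
\begin{equation}\label{gn}
\io|\nabla c|^{3p}\le C\mathcal D .
\end{equation}
Since $c\in W^{2,1}_r(Q_T)$ for all $r$ and $\partial_\nu c=0$, mollification in time shows that $\io|\nabla c|^k$ is absolutely continuous, with
\[
\frac1k\frac d{dt}\io|\nabla c|^k=-\io c_t\dv Y=\io\big(-\Delta c+u\cdot\nabla c+mc\big)\dv Y .
\]
We have $\tr(D^2c\,DY)=|\nabla c|^{k-2}|D^2c|^2+(k-2)|\nabla c|^{k-4}|D^2c\,\nabla c|^2$. So Lemma \ref{lem:known}(e) and the trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$ yield
\[
-\io\Delta c\,\dv Y\le-\mathcal D+C\int_{\partial\Omega}|\nabla c|^k\le-\mathcal D+C\io\big(|\nabla c|^{k-1}|D^2c|+|\nabla c|^k\big).
\]
For the other two terms,
\begin{align*}
\io(u\cdot\nabla c)\dv Y&\le C\io|u||\nabla c|^{k-1}|D^2c|,\\
\io mc\,\dv Y&=-\io m|\nabla c|^k-\io c\,\nabla m\cdot Y\le C\io|\nabla n||\nabla c|^{k-1}.
\end{align*}
Since $(k-1)a=3p$, Young's inequality now gives, for every $\eta>0$,
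\begin{align*}
\frac1k\frac d{dt}\io|\nabla c|^k+\frac12\mathcal D&\le C\io(1+|u|^2)|\nabla c|^k+C\io|\nabla n||\nabla c|^{k-1}\\
&\le\eta\io|\nabla c|^{3p}+C_\eta\io\big(1+|u|^{3p}+|\nabla n|^p\big).
\end{align*}
Use \eqref{gn} and take $\eta$ small.
\end{proof}

\begin{lemma}[the fluid]\label{lem:u}
Let $\mu=\lambda/2$, with $\lambda$ from Lemma \ref{lem:known}(a). For all $\eta>0$ and $T>0$,
\[
\int_0^Te^{-\mu(T-t)}\|u(t)\|_{3p}^{3p}\,dt\le\eta\int_0^Te^{-\mu(T-t)}\|\nabla n(t)\|_p^p\,dt+C_\eta .
\]
\end{lemma}

\begin{proof}
Define $q\in(1,\frac32)$ by $\frac1q=\frac23+\frac1{4p}$. The Gagliardo--Nirenberg inequality gives $\|n\|_q\le C\|n\|_{W^{1,p}}^{1/4}\|n\|_1^{3/4}$. Hence, by \eqref{poin},
\begin{equation}\label{mq}
\|m\|_q^{3p}\le C\big(1+\|\nabla n\|_p\big)^{3p/4}\le\eta\|\nabla n\|_p^p+C_\eta .
\end{equation}
Since $\frac32(\frac1q-\frac1{3p})=1-\frac1{8p}$, the kernel in Lemma \ref{lem:known}(a) is $\Gamma(t)=t^{-1+\frac1{8p}}e^{-\lambda t}$, and $\int_0^\infty e^{\mu t}\Gamma(t)\,dt<\infty$. By \eqref{duh} and H\"older's inequality,
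\[
\|u(t)\|_{3p}^{3p}\le C+C\int_0^t\Gamma(t-s)\|m(s)\|_q^{3p}\,ds .
\]
Multiply by $e^{-\mu(T-t)}=e^{-\mu(T-s)}e^{\mu(t-s)}$ and integrate over $t\in(0,T)$. Fubini's theorem and \eqref{mq} give the claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop}]
Let $\delta=1/(4C_1)$ and
\[
E(t)=\io\big(n^2+\Psi(n)c^2+\delta|\nabla c|^k\big).
\]
Lemmas \ref{lem:n} and \ref{lem:c} give
\[
E'+\frac14\io|\nabla n|^p+\delta\kappa\io|\nabla c|^{3p}\le C\io|\nabla c|^{p(a+1)}+\frac14\io|u|^{3p}+C .
\]
By \eqref{poin} and \eqref{psi}, $\mu E\le\frac18\io|\nabla n|^p+C\io|\nabla c|^k+C$. Both $k$ and $p(a+1)$ are smaller than $3p$, so Young's inequality absorbs these powers of $|\nabla c|$:
\[
E'+\mu E+\frac18\io|\nabla n|^p\le\frac14\io|u|^{3p}+C .
\]
Multiply by $e^{-\mu(T-t)}$, integrate over $(0,T)$, and apply Lemma \ref{lem:u} with $\eta=\frac12$. We obtain $E(T)\le E(0)+C$. By \eqref{psi}, $E(0)$ is bounded independently of $R$.
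\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
\textbf{Step 1: a bound for $n$ independent of $R$.}
Let $M=1+\|m\|_{L^\infty(Q)}$, which is finite, and let $h_0=1+2\|n_0\|_\infty$. For $h\ge h_0$ put
\[
v=(n-h)_+,\qquad\Omega_h(t)=\{n(\cdot,t)>h\},\qquad\omega(h)=\sup_{t\ge0}|\Omega_h(t)| .
\]
Then $v(0)=0$, and $\omega(h)\le|\Omega|/2$ by conservation of mass. Testing the first equation with $2v$ and using Young's inequality gives
\[
\frac d{dt}\io v^2+\io|\nabla v|^p\le CM^a\int_{\Omega_h(t)}|\nabla c|^a .
\]
We have $|\nabla v|^2\le|\nabla v|^p+\mathbf 1_{\Omega_h(t)}$, and $\|\nabla c\|_4\le C$ by Proposition \ref{prop}. Hence
\[
\frac d{dt}\io v^2+\io|\nabla v|^2\le CM^a\int_{\Omega_h(t)}\big(1+|\nabla c|^2\big)\le CM^a\omega(h)^{1/2}.
\]
Since $v$ vanishes on at least half of $\Omega$, the Sobolev--Poincar\'e inequality gives
\[
\|v\|_2^2\le\omega(h)^{2/3}\|v\|_6^2\le C\omega(h)^{2/3}\|\nabla v\|_2^2 .
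\]
The resulting linear differential inequality yields $\sup_t\|v(t)\|_2^2\le C_2M^a\omega(h)^{7/6}$. Consequently
\[
(h'-h)^2\omega(h')\le C_2M^a\omega(h)^{7/6}\qquad\text{for }h'>h\ge h_0 .
\]
Following Stampacchia \cite{Stampacchia}, let $d^2=2^{14}C_2M^a|\Omega|^{1/6}$ and $h_j=h_0+d(1-2^{-j})$. By induction $\omega(h_j)\le2^{-12j}|\Omega|$, so $\omega(h_0+d)=0$. That is,
\[
n\le h_0+CM^{a/2}\quad\text{in }Q .
\]
Since $m\le n$, this implies $M\le1+h_0+CM^{a/2}$. As $a<2$, we conclude that $M\le C$, and then $n\le C_3$ with $C_3$ independent of $R$.

\medskip
\textbf{Step 2: removal of the truncation.}
Fix $R=1+C_3$. Then $m=n$, so $(n,c,u,\pi)$ solves \eqref{main}. Since $R$ now depends only on the data, Lemma \ref{lem:lin} gives all the bounds for $c,u,\nabla\pi$ in \eqref{T1}--\eqref{T2}.

\medskip
\textbf{Step 3: the derivatives of $n$.}
The function $f$ in \eqref{f} satisfies $\|f\|_2^2\le C(\|\nabla n\|_2^2+\|\Delta c\|_2^2)$. Let $y=\frac1p\|\nabla n\|_p^p$. Lemma \ref{lem:known}(d) gives
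\[
y'=-\io(\Delta_pn+f)\Delta_pn\le-\tfrac12\|\Delta_pn\|_2^2+C\big(1+y+\|\Delta c\|_2^2\big).
\]
Also $py=-\io n\Delta_pn\le C\|\Delta_pn\|_2$. Therefore
\[
y'+y+\tfrac14\|\Delta_pn\|_2^2\le C\big(1+\|\Delta c\|_2^2\big).
\]
The integral of the right-hand side over $(t,t+1)$ is bounded uniformly in $t$. Hence $y$ is bounded, and $\Delta_pn$ and $n_t=\Delta_pn+f$ are uniformly bounded in $L^2(Q_1(t))$.

Finally, apply Lemma \ref{lem:flux} to $n(t)$ for almost every $t$. The flux $F=|\nabla n|^{p-2}\nabla n$ has zero normal trace, and since $\|F\|_1\le C(1+y)$,
\[
\|F\|_{H^1}^2+\|\nabla n\|_{2p}^{2p}\le C\big(1+\|\Delta_pn\|_2^2\big).
\]
Integrating over $(t,t+1)$ and recalling Remark \ref{rem:hess} gives the two remaining bounds in \eqref{T2}.
\end{proof}

\begin{remark}[incompatible data]\label{rem:inc}
Suppose the condition $\partial_\nu c_0=0$ is dropped, and let $\tilde c=e^{t\Delta}c_0$ be the Neumann heat flow. It is smooth for $t>0$ and uniformly bounded in $W^{1,\infty}(\Omega)$ and in $W^{2,1}_2(Q_1(t))$. The proof of Lemma \ref{lem:lin} applies to $c-\tilde c$, which has zero initial value and the bounded source $-u\cdot\nabla\tilde c-m\tilde c$. The later arguments need only these bounds and the $W^{2,1}_r$ regularity of $c$ for positive times. So Theorem \ref{thm} remains true with $c-\tilde c$ in place of $c$ in \eqref{T2}.
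\end{remark}

\end{document}
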